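\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A log-free zero-density estimate without power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the log-free zero-density estimate of Akbary and
Trudgian for a Rankin--Selberg $L$-function $L(s,\pi\times\pi')$. The argument
principle and the three-circles inequality show that the tail of the Dirichlet
series for $L'/L$ cannot be small near a zero, and Plancherel's theorem shows
that it is seldom large. No power sums, higher derivatives or mollifiers are
used.
\end{abstract}

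\maketitle

\section{Introduction and Results}

For many questions about primes it is enough to know that an $L$-function has
few zeroes near the line $\Re(s)=1$. Write $N_L(\sigma,T)$ for the number of
zeroes $\beta+i\gamma$ of $L(s)$ with $\beta\geq\sigma$ and $|\gamma|\leq T$. An
estimate $N_L(\sigma,T)\ll T^{c(1-\sigma)}$, with no further factor $T^\epsilon$
or $(\log T)^A$, is called \emph{log-free}. Akbary and Trudgian \cite{AT}
obtained such an estimate for Rankin--Selberg $L$-functions, and our purpose is
to give a simple proof of it.

Let $\pi$ be a cuspidal automorphic representation of
$\mathrm{GL}_m(\mathbb{A}_\mathbb{Q})$ with unitary central character. Denote its
conductor by $q_\pi$, its contragredient by $\tilde\pi$, and its local parameters
at $p$ by $\alpha_\pi(j,p)$. Put
$a_\pi(p^\ell)=\sum_{j=1}^m\alpha_\pi(j,p)^\ell$, and $a_\pi(n)=0$ when $n$ is not
a prime power. The following condition is taken from \cite{AT}.

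\begin{hypothesis}\label{hyp}
For some $\epsilon_\pi>0$ one has
\[
\sum_{X<n\leq X+Y}\Lambda(n)|a_\pi(n)|^2\ll_\pi Y
\qquad(X\geq1,\ Y\geq X^{1-\epsilon_\pi}).
\]
\end{hypothesis}

Let $\pi'$ be a second such representation, of degree $m'$, and let
$N_{\pi\times\pi'}(\sigma,T)$ count the zeroes of $L(s,\pi\times\pi')$.

\begin{theorem}[Akbary--Trudgian]\label{main}
Let $\pi$ and $\pi'$ satisfy Hypothesis \ref{hyp}. If $m,m'\leq2$, or if one of
the two representations is self-dual, then there is a constant $c=c(\pi,\pi')>0$
for which
\[
N_{\pi\times\pi'}(\sigma,T)\leq T^{c(1-\sigma)}
\qquad(T\geq3,\ 0\leq\sigma\leq1).
\]
\end{theorem}

This is \cite[Theorem 1.2]{AT}, where it is stated for $T\geq T_0(\pi,\pi')$.
Log-free estimates begin with Linnik \cite{Linnik}, and later proofs are of two
main kinds. One uses mollifiers built from Selberg's sieve weights
\cite{Motohashi,Jutila}. The other uses Tur\'an's power sums
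\cite{Fogels,Gallagher,Bombieri}. Akbary and Trudgian follow Fogels
\cite{Fogels}, and effective estimates were later given by Lemke Oliver and
Thorner \cite{LT}. The simplest earlier route to Theorem \ref{main} that we know
is Gallagher's argument \cite{Gallagher}, in the form given by Soundararajan and
Thorner \cite[Theorem 1.2]{ST}, together with the standard zero-free region.

In that argument Tur\'an's second main theorem shows that, near a zero, some high
derivative of $L'/L$ is large, the order depending on the point. The Dirichlet
series of this derivative is truncated at both ends, and its weights are removed
by partial summation. Only then is a mean square taken. We dispense with all of
these steps, including Tur\'an's theorem. The zeroes are detected directly by one
fixed function, the tail of the Dirichlet series for $L'/L$. This is done in
Lemma \ref{detect}, which needs only the argument principle, Parseval's identity
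and the Cauchy--Schwarz inequality. Our other three lemmas are classical, and the
earlier route needs versions of them too. We prove all four.

We have not seen Lemma \ref{detect} elsewhere, but its ingredients have a history
in this subject. Convexity theorems for analytic functions were used by Linnik
\cite{Linnik} before power sums replaced them. Maynard and Pratt
\cite[Lemma 11]{MP}, who credit Bourgain and Sawin with independent versions, use
subharmonicity to bound certain power sums from below. The choice of a circle on
which a polynomial is not small is also a step in the proof of Tur\'an's theorem
(see \cite[Chapter 5]{Montgomery}).

\begin{remarks}
(i) The condition on degrees or self-duality enters only through the zero-free
region, which removes the implied constant in \eqref{density}. Our proof of that
region works whenever one of $\pi$, $\pi'$ is self-dual or has degree at most $2$.

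(ii) Hypothesis \ref{hyp} is now known for every $\pi$, as a consequence of
\cite[Theorem 2.4]{ST}; we do not use this. The density estimate in \cite{ST}
also has an explicit exponent and is uniform in the conductor. Those refinements
are not part of Theorem \ref{main}, and we do not pursue them.
\end{remarks}

Section \ref{prelim} contains the classical lemmas, and Section \ref{poles} the
detection lemma. They are combined in Section \ref{proofsec}.

\begin{notation}
We write $s=\sigma+it$, and $T\geq3$ throughout. Zeroes are counted with
multiplicity. All constants, implied or named, may depend on $\pi$ and $\pi'$ but
on nothing else.
\end{notation}

\section{Preliminaries}\label{prelim}

We quote two facts from Rankin--Selberg theory. They hold for
$L(s)=L(s,\pi\times\pi')$ for every pair of cuspidal representations with unitary
central characters; see \cite[Section 3]{HT} and the references there.

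\begin{itemize}
\item[(R1)] For $\sigma>1$ we have
$-\frac{L'}{L}(s)=\sum_n\Lambda(n)a_{\pi\times\pi'}(n)n^{-s}$, with absolute
convergence. If $(n,q_\pi q_{\pi'})=1$ then
$a_{\pi\times\pi'}(n)=a_\pi(n)a_{\pi'}(n)$ and
$a_{\tilde\pi}(n)=\overline{a_\pi(n)}$. There is a $\kappa\in(0,1)$ such that
$a_{\pi\times\pi'}(n)\ll n^{1-\kappa}$ for all $n$.

\item[(R2)] The product of $L(s)$ with a suitable polynomial and finitely many
factors $\Gamma((s+\mu_j)/2)$ is entire of order one, and the zeroes
$\rho=\beta+i\gamma$ of this product satisfy $0<\beta<1$. Moreover $L(s)\neq0$
for $\sigma\geq1$ (Shahidi \cite[Theorem 5.2]{Shahidi}), and
$L(s,\pi\times\tilde\pi)$ has a simple pole at $s=1$.
\end{itemize}

Fix $t_0\geq 3$ so large that the poles of the gamma factors and the roots of the
polynomial lie in $|t|\leq t_0-1$. In $|t|\geq t_0$ the zeroes of $L(s)$ are then
the numbers $\rho$, and Hadamard's factorisation and Stirling's formula give
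\begin{equation}\label{hadamard}
\frac{L'}{L}(s)=\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big)+O(\log|t|)
\qquad(|\sigma|\leq30,\ |t|\geq t_0).
\end{equation}
Since $0<\Re(1/\rho)<|\rho|^{-2}$ and $\sum|\rho|^{-2}$ converges, in the same
range
\begin{equation}\label{realpart}
\Re\frac{L'}{L}(s)=\sum_\rho\frac{\sigma-\beta}{|s-\rho|^2}+O(\log|t|).
\end{equation}

From now on $\pi$ and $\pi'$ satisfy Hypothesis \ref{hyp}. Put
$b(n)=\Lambda(n)a_{\pi\times\pi'}(n)$ and
$\epsilon=\min\{\epsilon_\pi,\epsilon_{\pi'},\kappa\}$. An interval $(X,2X]$
contains $O(1)$ powers of primes dividing $q_\pi q_{\pi'}$, each with
$b(n)\ll X^{1-\epsilon}$. At all other prime powers
$2|a_{\pi\times\pi'}(n)|\leq|a_\pi(n)|^2+|a_{\pi'}(n)|^2$. Hence
\begin{equation}\label{short}
\sum_{X<n\leq X+Y}|b(n)|\ll Y\qquad(X\geq1,\ X^{1-\epsilon}\leq Y\leq X).
\end{equation}
Summing over dyadic intervals, we obtain
\begin{equation}\label{abs}
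\sum_n\frac{|b(n)|}{n^{1+\delta}}\ll\frac1\delta\qquad(0<\delta\leq2).
\end{equation}

The first lemma is Linnik's density lemma with its companion local expansion
(compare \cite[\S6]{Bombieri}).

\begin{lemma}[\bf Local expansion]\label{local}
Let $s_0=1+2r+i\tau$, where $1/\log T\leq r\leq1$ and $t_0+25\leq|\tau|\leq2T$.
There are $O(r\log T)$ zeroes $\rho$ with $|\rho-s_0|\leq50r$, and
\[
\frac{L'}{L}(s)-\sum_{|\rho-s_0|\leq50r}\frac1{s-\rho}\ll\log T
\qquad(|s-s_0|\leq25r).
\]
\end{lemma}

\begin{proof}
By \eqref{abs} we have $\frac{L'}{L}(s_0)\ll1/r\leq\log T$, so \eqref{realpart}
gives
\begin{equation}\label{poisson}
\sum_\rho\frac r{|s_0-\rho|^2}\ll\log T.
\end{equation}
This implies the first assertion. By \eqref{hadamard} at $s$ and at $s_0$, the
expression in the second assertion equals
\[
-\sum_{|\rho-s_0|\leq50r}\frac1{s_0-\rho}
+\sum_{|\rho-s_0|>50r}\frac{s_0-s}{(s-\rho)(s_0-\rho)}+O(\log T).
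\]
In the second sum $|s-\rho|\geq|s_0-\rho|/2$. Thus every term of either sum has
modulus at most $50r/|s_0-\rho|^2$, and \eqref{poisson} applies again.
\end{proof}

Next put $z=2T^{1/\epsilon}$ and split $-L'/L$ into
\[
P(s)=\sum_{n\leq z}\frac{b(n)}{n^s}\qquad\text{and}\qquad
H(s)=\sum_{n>z}\frac{b(n)}{n^s}.
\]
We estimate the tail $H$ by the method of Gallagher \cite[Theorem 1]{Gallagher}.

\begin{lemma}[\bf Mean square]\label{mean}
For $1<\sigma\leq4$ we have
\[
\int_{-2T}^{2T}|H(\sigma+it)|^2\,dt\ll\frac1{\sigma-1}.
\]
\end{lemma}

\begin{proof}
Let $A(x)$ be the sum of $b(n)$ over those $n>z$ with $x<n\leq xe^{1/T}$. It
vanishes unless $x>T^{1/\epsilon}$. In that case $x/T>x^{1-\epsilon}$, so
$A(x)\ll x/T$ by \eqref{short}. Termwise integration gives
\[
\int_0^\infty A(x)x^{-s-1}\,dx=H(s)\,\frac{e^{s/T}-1}{s}.
\]
For $|t|\leq2T$ the last fraction has modulus $\gg1/T$, because $|s/T|\leq4$ and
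$(e^w-1)/w$ has no zero in $|w|\leq4$. By Plancherel's theorem,
\[
\int_{-2T}^{2T}|H(\sigma+it)|^2\,dt
\ll T^2\int_0^\infty|A(x)|^2x^{-2\sigma-1}\,dx
\ll\int_1^\infty x^{1-2\sigma}\,dx\ll\frac1{\sigma-1}.\qedhere
\]
\end{proof}

The last lemma is the argument of de la Vall\'ee Poussin, as adapted to
Rankin--Selberg $L$-functions by Moreno \cite{Moreno} and Brumley
\cite[Theorem A.1]{HB}. Since $\pi$ and $\pi'$ are fixed, an exceptional zero
needs no separate treatment.

\begin{lemma}[\bf Zero-free region]\label{free}
If one of $\pi$, $\pi'$ is self-dual or has degree at most $2$, then there is a
$c_0>0$ such that $N_{\pi\times\pi'}(1-c_0/\log T,T)=0$ for all $T\geq3$.
\end{lemma}

\begin{proof}
By symmetry we may suppose that $\pi'$ has this property. Then
$\tilde\pi'\cong\pi'\otimes\eta$ for a unitary character $\eta$ unramified outside
$q_{\pi'}$. Indeed, if $\omega$ is the central character of $\pi'$, take $\eta=1$,
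$\omega^{-1}$ or $\omega^{-2}$ according as $\pi'$ is self-dual, $m'=2$ or $m'=1$.

Let $\beta+i\gamma$ be a zero of $L(s)$ with $|\gamma|$ large. For a prime power
$n$ coprime to $q_\pi q_{\pi'}$, choose $u$ with $u^2=\eta(n)$. Then
$ua_{\pi'}(n)$ is real, and so
\begin{align*}
0&\leq\Big(2\Re\big(\bar u\,a_\pi(n)n^{-i\gamma}\big)+ua_{\pi'}(n)\Big)^2\\
&=2|a_\pi(n)|^2+|a_{\pi'}(n)|^2+4\Re\big(a_\pi(n)a_{\pi'}(n)n^{-i\gamma}\big)
+2\Re\big(\bar\eta(n)a_\pi(n)^2n^{-2i\gamma}\big).
\end{align*}
Multiply by $\Lambda(n)n^{-\sigma}$, where $1<\sigma\leq2$, and sum. By (R1) the
omitted prime powers contribute $O(1)$ to each of the four logarithmic
derivatives that arise. The simple poles of $L(s,\pi\times\tilde\pi)$ and
$L(s,\pi'\times\tilde\pi')$ therefore give
\[
4\Re\frac{L'}{L}(\sigma+i\gamma,\pi\times\pi')
+2\Re\frac{L'}{L}\big(\sigma+2i\gamma,\pi\times(\pi\otimes\bar\eta)\big)
\leq\frac3{\sigma-1}+O(1).
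\]
Apply \eqref{realpart} to both $L$-functions. All terms in the sums over zeroes
are positive, and keeping only the one from $\beta+i\gamma$ we find that
\[
\frac4{\sigma-\beta}\leq\frac3{\sigma-1}+K\log|\gamma|
\]
for some constant $K\geq1$. The choice $\sigma=1+1/(2K\log|\gamma|)$ yields
$1-\beta\geq1/(14K\log|\gamma|)$. The zeroes with $\beta\geq0$ and $|\gamma|$
bounded are finite in number and have $\beta<1$, so a small enough $c_0$ excludes
them too.
\end{proof}

\section{A pole detection lemma}\label{poles}

The following lemma says that a function with poles of positive integral residue
in $|w|\leq4$ cannot be too small on the unit circle. Write
\[
I_f(R)=\frac1{2\pi}\int_0^{2\pi}|f(Re^{i\theta})|^2\,d\theta.
\]

\begin{lemma}\label{detect}
Let $w_1,\dots,w_k$ be complex numbers, not necessarily distinct, with
$1<|w_j|\leq50$, and suppose that $\nu$ of them satisfy $|w_j|\leq4$. Let
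\[
h(w)=g(w)+\sum_{j=1}^k\frac1{w-w_j},
\]
where $g$ is holomorphic and $|g|\leq M$ on $|w|\leq25$. Then
\[
\nu^4\leq625\,e^{24k}(M+k)^2\,I_h(1).
\]
\end{lemma}

\begin{proof}
Put $Q(w)=\prod_j(w-w_j)$. The function $f=Qh=Qg+Q'$ is holomorphic on
$|w|\leq25$, and estimating each factor $w-w_j$ trivially gives
\begin{equation}\label{ends}
I_f(1)\leq51^{2k}I_h(1),\qquad I_f(25)\leq75^{2k}(M+k)^2.
\end{equation}
If $f(w)=\sum f_nw^n$, then $I_f(R)=\sum|f_n|^2R^{2n}$. Hence $I_f$ is
non-decreasing, and Cauchy--Schwarz gives the three-circles inequality
\begin{equation}\label{three}
I_f(5)^2\leq I_f(1)\,I_f(25).
\end{equation}

It remains to bound $I_f(5)$ from below. For every real $a$,
\[
\int_4^5\log|R-a|\,dR\geq\int_{-1/2}^{1/2}\log|x|\,dx=-\log(2e)>-\log6.
\]
Summing over $a=|w_1|,\dots,|w_k|$, we find an $R\in(4,5)$ with
$\prod_j\big|R-|w_j|\big|\geq6^{-k}$. Thus $|Q|\geq6^{-k}$ on the circle $|w|=R$.
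This circle encloses at least $\nu$ of the $w_j$, so
\[
\nu\leq\frac1{2\pi i}\oint_{|w|=R}h(w)\,dw
=\frac1{2\pi i}\oint_{|w|=R}\frac{f(w)}{Q(w)}\,dw
\leq R\,6^kI_f(R)^{1/2}\leq5\cdot6^kI_f(5)^{1/2}.
\]
Raise this to the fourth power and apply \eqref{three} and \eqref{ends}. The
lemma follows, since $6^2\cdot51\cdot75=137700<e^{12}$.
\end{proof}

\section{Proof of the log-free estimate}\label{proofsec}

\subsection{The zeroes near one point}
Let $1/\log T\leq r\leq1$ and put $\lambda=r\log T$. Let $J$ be the set of real
$\tau$ with $t_0+25\leq|\tau|\leq T+1$. For $\tau\in J$ set $s_0=1+2r+i\tau$, and
let $\nu(\tau)$ be the number of zeroes $\rho$ with $|\rho-s_0|\leq4r$.

We apply Lemma \ref{detect} to
\[
h(w)=r\,\frac{L'}{L}(s_0+rw)+rP(s_0+rw),
\]
taking for the $w_j$ those numbers $(\rho-s_0)/r$ whose modulus is at most $50$.
They satisfy $|w_j|>2$, since $\beta<1$. For $|w|\leq25$, the bound \eqref{abs}
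gives
\[
|rP(s_0+rw)|\leq rz^{25r}\sum_n\frac{|b(n)|}{n^{1+2r}}\ll z^{25r}
\ll e^{25\lambda/\epsilon}.
\]
By Lemma \ref{local}, therefore, $h$ has the required form with $k\ll\lambda$ and
$M\ll\lambda+e^{25\lambda/\epsilon}$. On $|w|=1$ we have $\Re(s_0+rw)>1$, so that
$h(w)=-rH(s_0+rw)$ there. As $\nu(\tau)$ is a non-negative integer, we conclude
that
\begin{equation}\label{pointwise}
\nu(\tau)\leq\nu(\tau)^4\ll e^{c_1\lambda}\,r^2
\int_0^{2\pi}\big|H(1+2r+i\tau+re^{i\theta})\big|^2\,d\theta
\end{equation}
for some constant $c_1>0$.

\subsection{Counting the zeroes}
Integrate \eqref{pointwise} over $\tau\in J$. For fixed $\theta$ the argument of
$H$ moves on a vertical line with real part in $[1+r,1+3r]$, and its imaginary
part stays in $[-2T,2T]$. Lemma \ref{mean} gives
\[
\int_J\nu(\tau)\,d\tau\ll e^{c_1\lambda}\,r^2\cdot\frac1r=e^{c_1\lambda}r.
\]
We now count as in \cite{Gallagher}. A zero with $\beta\geq1-r$ and
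$t_0+26\leq|\gamma|\leq T$ is included in $\nu(\tau)$ whenever
$|\tau-\gamma|\leq r$, since then $\tau\in J$ and $|\rho-s_0|\leq3r+r$. Each such
zero thus contributes at least $2r$ to the integral. There are $O(1)$ zeroes of
$L(s)$ with $\beta\geq0$ and $|\gamma|<t_0+26$. Hence
\[
N_{\pi\times\pi'}(1-r,T)\ll e^{c_1\lambda}=T^{c_1r}.
\]
For $0\leq r<1/\log T$ the left side is $O(1)$, by monotonicity and the case
$r=1/\log T$. So there is a constant $c_2\geq0$ such that
\begin{equation}\label{density}
N_{\pi\times\pi'}(\sigma,T)\leq e^{c_2}\,T^{c_1(1-\sigma)}
\qquad(T\geq3,\ 0\leq\sigma\leq1).
\end{equation}

\subsection{Removing the constant}
Under the assumptions of Theorem \ref{main}, Lemma \ref{free} applies. If
$(1-\sigma)\log T\leq c_0$, it gives $N_{\pi\times\pi'}(\sigma,T)=0$. Otherwise
$e^{c_2}\leq T^{(c_2/c_0)(1-\sigma)}$. In either case \eqref{density} yields
Theorem \ref{main}, with $c=c_1+c_2/c_0$. \qed

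\end{document}
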